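\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{pro}[thm]{Problem}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathbb N}
\newcommand{\lcm}{{\rm lcm}}

\begin{document}
\title[The LCM of consecutive polynomial progression terms]
{The least common multiple of consecutive polynomial progression terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $k$ be a positive integer and let $f\in\Z[x]$ be a nonconstant polynomial, no two roots of which differ by an integer between $1$ and $k$. The function $g_{k,f}(n)=(\prod_{i=0}^k|f(n+i)|)/\lcm_{0\le i\le k}\{f(n+i)\}$ is then periodic, and Hong and Qian found its smallest period for quadratic $f$. We first determine the smallest period for every $k$ when $f$ has degree at most five or cube-free discriminant, and for every $f$ when $k$ exceeds an explicit bound. We then extend the Hong--Yang divisibility conjecture to all polynomials and prove it. Finally, we show that the formula valid up to degree five has, for any fixed $f$, only $O(\log X)$ exceptions $k\le X$, and that this order of magnitude is attained in every degree from six on.
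\end{abstract}

\maketitle

\section{\bf Introduction and the statements of the main results}

Least common multiples of consecutive integers have been of interest since Chebyshev \cite{Ch} used them to count primes. The growth of the least common multiple of the first $n$ terms of a sequence was found by Bateman, Kalb and Stenger \cite{BKS} for arithmetic progressions, and by Cilleruelo \cite{Ci} for quadratic ones. When the number of terms is fixed and the starting point varies, periodic functions appear. For $f\in\Z[x]$ of degree $d\ge1$ and a positive integer $k$, put
\begin{equation}\label{g}
g_{k,f}(n):=\frac{\prod_{i=0}^k|f(n+i)|}{\lcm_{0\le i\le k}\{f(n+i)\}}
\end{equation}
whenever the numerator is nonzero. If $g_{k,f}$ is eventually periodic, we denote its smallest period by $P_{k,f}$.

For $f(x)=x$, Farhi \cite{F} proved periodicity and asked for $P_{k,f}$. Hong and Yang \cite{HY} conjectured that it is a multiple of $\lcm(1,\dots,k+1)/(k+1)$. Farhi and Kane \cite{FK} confirmed this and computed $P_{k,f}$. Linear polynomials were treated by Hong and Qian \cite{HQ1} and by Ji and Ji \cite{JJ}, and a variant of the linear case involving multiplicative functions was recently settled by Huang and Yang \cite{HuY}. After the case $x^2+1$ in \cite{QTH}, Hong and Qian \cite{HQ2} determined $P_{k,f}$ for all quadratic $f$. Lin and Hong \cite{LH} dealt with the cubic $x^3+2$.

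Call $k$ {\it admissible} if no two roots of $f$ differ by an integer in $[1,k]$. In any degree, $g_{k,f}$ is eventually periodic exactly when $k$ is admissible. Ji and Ji \cite{JJ} proved sufficiency and gave a finite test for a prime power to be a local period. Dubickas \cite{Du} proved the equivalence and found $P_{k,f}$ in some examples. These papers give a period, but no general formula for the smallest one.

\begin{pro}\label{pro}
Find $P_{k,f}$ when $f$ has degree at least three and $k$ is admissible.
\end{pro}

Some notation is needed to state our answer. Let $D$ be the absolute value of the discriminant of the primitive polynomial $f_0\in\Z[x]$ that has the same roots as $f$, all of them simple. (If $f_0$ is linear, $D=1$.) For a prime $p$, let $\nu_p$ be the valuation on $\overline{\Q}_p$ with $\nu_p(p)=1$. Let $k$ be admissible. For $1\le i\le k$, let $\pi_i$ be the smallest period of $n\mapsto\gcd(f(n),f(n+i))$, and define
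\begin{equation}\label{A}
Q_k:=\lcm(\pi_1,\dots,\pi_k)=\prod_pp^{t_p},\qquad
A_k:=\prod_{p:\ p^{t_p}\nmid k+1}p^{t_p}.
\end{equation}
For $f(x)=x$ one has $\pi_i=i$, and the Farhi--Kane theorem says that $P_{k,f}=A_k$.

The exponents $t_p$ can be read off from the roots. For each root $\alpha\in\overline{\Q}_p$ of $f$, choose a point $\theta_\alpha\in\Z_p$ nearest to $\alpha$, and put
$$e_\alpha:=\min\Big(\nu_p(f(\theta_\alpha)),\ \max_{0<|i|\le k}\nu_p(f(\theta_\alpha+i))\Big).$$
We show in Lemma \ref{formula} that
\begin{equation}\label{t1}
t_p=\min\{s\ge0:\ \nu_p(f(\theta_\alpha+jp^s))\ge e_\alpha\ \text{for all }\alpha\text{ and }1\le j\le d\}.
\end{equation}
If $f$ has no multiple root, $p\nmid D$ and $p>d$, this becomes
\begin{equation}\label{t2}
t_p=\max\{\nu_p(\alpha-\beta-i):\ \alpha,\beta\in\Z_p,\ f(\alpha)=f(\beta)=0,\ 1\le i\le k\},
\end{equation}
where $\alpha=\beta$ is allowed and an empty maximum is $0$.

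In high degree one more correction is needed. Let $p\mid A_k$. Call an integer solution $x$ of $f(x)\equiv0\pmod{p^e}$ {\it stable} if all integers congruent to $x$ modulo $p^{t_p-1}$ are solutions, and {\it unstable} otherwise. We say that $p$ is {\it resonant} if the following holds for every $e\ge1$.
\begin{quote}
Whenever $x$ is an unstable solution and $y$ is a solution with $0<|x-y|\le k$, the solution $y$ is stable, and every integer congruent to $y$ modulo $p^{t_p-1}$ lies between two unstable solutions that differ by $k+1$.
\end{quote}
Each such $x$ is congruent to some $\theta_\alpha$ modulo $p^{t_p}$ (see the proof of Lemma \ref{formula}), so the condition concerns at most $d$ residue classes of $x$. Here is our main result.

\begin{thm}\label{main}
Let $f\in\Z[x]$ have degree $d\ge1$ and let $k$ be admissible.

{\rm (i).} If $d\le5$, or if $D$ is cube-free, then $P_{k,f}=A_k$.

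{\rm (ii).} If $k\ge D$, then
\begin{equation}\label{P}
P_{k,f}=A_k\Big/\prod_{p\ {\rm resonant}}p.
\end{equation}

{\rm (iii).} In all cases, $P_{k,f}$ divides $A_k$ and has the same prime factors, and every resonant prime satisfies $p^3\mid D$ and $d\ge\max(6,p+3)$. The two sides of \eqref{P} have the same valuation at each prime $p$, except possibly when
\begin{equation}\label{exc}
d\ge6,\qquad p^3\mid D\qquad\text{and}\qquad k+1<p^{t_p}\le p^{2+\nu_p(D)/2}.
\end{equation}
\end{thm}

This solves Problem \ref{pro} for all cubic, quartic and quintic polynomials, and for all but finitely many $k$ for every other polynomial. We do not obtain a formula in the range \eqref{exc}. There $k+1<p^{t_p}\le D$, so for a given $f$ only a finite computation remains. Example \ref{sextic} and Theorem \ref{sharp}~(iii) show that \eqref{P} can indeed fail in this range.

The second result needs no restriction on $d$ or $D$. For $f(x)=x$ it gives the Hong--Yang conjecture.

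\begin{thm}\label{HYthm}
If $k+1$ is admissible, then $\lcm(P_{k,f},\pi_{k+1})=Q_{k+1}$. In particular, $Q_{k+1}/\pi_{k+1}$ divides $P_{k,f}$.
\end{thm}

The third result tells how often $P_{k,f}$ differs from $A_k$. It shows that degree five is the exact limit in Theorem \ref{main}~(i), even for large $k$.

\begin{thm}\label{sharp}
{\rm (i).} For fixed $f$ and $X\ge2$, the number of admissible $k\le X$ with $P_{k,f}\ne A_k$ is $O_f(\log X)$. It is bounded if the differences $\beta-\alpha$, taken over the ordered pairs of distinct roots of $f$, are all different.

{\rm (ii).} For every $d\ge6$ there is an $f$ of degree $d$ for which this number is $\gg\log X$ as $X\to\infty$.

{\rm (iii).} For every prime $p$ and all integers $t\ge3$ and $1\le s<t$, there are an $f$ and an admissible $k$ with $\nu_p(A_k)=t$ and $\nu_p(P_{k,f})=s$.
\end{thm}

As in \cite{FK,JJ,HQ2}, we work at one prime at a time and count the terms divisible by each of its powers. The comparison of $g_{k,f}(n+1)$ with $g_{k,f}(n)$ occurs in \cite{FK,JJ}, and the use of distances between solutions of congruences comes from \cite{HQ2}. Instead of listing those solutions, as one can for quadratics, we assume that the local period is less than $p^{t_p}$ and describe the configuration of solutions that this forces. We then count the $p$-adic roots needed to produce it.

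Section 2 reduces the problem to local periods. Section 3 studies the solutions of polynomial congruences and proves \eqref{t1} and \eqref{t2}. The local periods are determined in Section 4. Section 5 contains the proof of Theorem \ref{main} and two examples, and Section 6 contains the proofs of the other two theorems.

\section{\bf A period of $g_{k,f}$ and the reduction to local periods}

In Sections 2--4 we fix $f$, an admissible $k$ and a prime $p$. We write $K:=k+1$, $t:=t_p$ and $\N:=\{0,1,2,\dots\}$. A {\it window} is a set of $K$ consecutive integers. Two integers $x,y$ are {\it close} if $0<|x-y|\le k$. A period of a subset of $\Z$ means a period of its indicator function. For $n\in\Z$ and $s,e\in\N$, put
$$v(n):=\nu_p(f(n)),\qquad v_s(n):=\min_{j\in\Z}v(n+jp^s),\qquad S_e:=\{n\in\Z: v(n)\ge e\}.$$
Then $v_0\le v_1\le\dots\le v$, and $p^e$ is a period of $S_e$.

For $1\le i\le k$, the resultant $\rho_i$ of $f(x)$ and $f(x+i)$ is nonzero and lies in the ideal of $\Z[x]$ that they generate. Hence $c_i(n):=\min(v(n),v(n+i))$ is at most $\nu_p(\rho_i)$ and has period $p^{\nu_p(\rho_i)}$. So $\pi_i$ exists, the smallest period of $c_i$ is $p^{\nu_p(\pi_i)}$, and $p^t$ is the smallest common period of $c_1,\dots,c_k$. Define
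$$u(n):=\min\Big(v(n),\max_{0<|i|\le k}v(n+i)\Big),\qquad E:=\max_nu(n).$$
Since $u$ is a maximum of translates of the $c_i$, it is bounded and has period $p^t$.

For $w:\Z\to\N\cup\{\infty\}$, let $G_w(n)$ be the sum of the $k$ smallest of the $K$ values $w(n),\dots,w(n+k)$. Put $G:=G_v$, so that $G(n)=\nu_p(g_{k,f}(n))$ wherever \eqref{g} is defined. As in \cite{FK}, we have
\begin{equation}\label{levels}
G_w=\sum_{e\ge1}h_{\{w\ge e\}},\qquad\text{where}\quad h_S(n):=\max\big(0,\#(S\cap[n,n+k])-1\big).
\end{equation}
Part (iii) of the next lemma is due to Ji and Ji \cite{JJ}.

\begin{lem}\label{basic}
{\rm (i).} If $u\le w\le v$, then $G_w=G$, and $p^s$ is not a period of $w$ for any $s<t$.

{\rm (ii).} We have $u\le v_s$ if and only if $s\ge t$.

{\rm (iii).} The smallest period $P_p$ of $G$ divides $p^t$, and $P_{k,f}=\prod_pP_p$.
\end{lem}
\begin{proof}
(i). If $m$ and $n$ are close, then $\min(v(m),v(n))\le\min(u(m),u(n))$, and hence $\min(w(m),w(n))=\min(v(m),v(n))$. So a period of $w$ is a period of every $c_i$. Also, a window with at least two points of $S_e$ meets $S_e$ and $\{w\ge e\}$ in the same set. Thus $G_w=G$ by \eqref{levels}.

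(ii). If $s\ge t$, then $u$ has period $p^s$, and $u\le v$ gives $u\le v_s$. The converse is (i) with $w=v_s$.

(iii). By (i), $G=G_u$ has period $p^t$. An integer is an eventual period of $g_{k,f}$ exactly when it is a period of $G$ for every prime, and the $P_p$ are pairwise coprime.
\end{proof}

Next put
$$M(n):=\max_{1\le i\le k}v(n+i),\quad m^-(n):=\min(v(n),M(n)),\quad m^+(n):=\min(v(n+K),M(n)).$$
Note that $m^-(n)\le u(n)$ and $m^+(n)\le u(n+K)$. Both $G(n)-m^-(n)$ and $G(n+1)-m^+(n)$ equal the sum of the $k-1$ smallest of $v(n+1),\dots,v(n+k)$. Therefore
\begin{equation}\label{delta}
\delta(n):=G(n+1)-G(n)=m^+(n)-m^-(n).
\end{equation}
If $m^+(n)\ne m^-(n)$, the smaller of them is less than $M(n)$. It follows that
\begin{equation}\label{sign}
\begin{aligned}
\delta(n)<0&\ \Longrightarrow\ m^+(n)=v(n+K)=u(n+K),\\
\delta(n)>0&\ \Longrightarrow\ m^-(n)=v(n)=u(n).
\end{aligned}
\end{equation}
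Replacing $f(x)$ by $f(-x)$ reflects $v$, $v_s$ and $u$, and preserves $t$ and $P_p$. So each statement below has a {\it mirror image}, with left and right interchanged.

\begin{lem}\label{fourier}
Let $w:\Z\to\N$ have smallest period $p^a$, and suppose that $w$ attains its maximum in every window. If $G_w$ has period $p^s$ for some $s<a$, then $p^a\mid K$.
\end{lem}
\begin{proof}
Here $G_w(n+1)-G_w(n)=w(n+K)-w(n)$. Write $w(n)=\sum_\zeta b_\zeta\zeta^n$, where $\zeta$ runs over the $p^a$-th roots of unity. Some primitive $\zeta$ has $b_\zeta\ne0$. The hypothesis gives $b_\zeta(\zeta^K-1)(\zeta^{p^s}-1)=0$, so $\zeta^K=1$.
\end{proof}

\section{\bf Distances among the roots of a polynomial congruence}

We first decide when a single term of \eqref{levels} has a given period.

\begin{defn}
Let $S\subseteq\Z$ and let $T$ be a positive integer. An element $y\in S$ is {\it stable} with respect to $T$ if $y+T\Z\subseteq S$. We call $S$ {\it $T$-balanced} if every $y\in S$ that is close to an unstable element of $S$ is itself stable, and each point of $y+T\Z$ then lies between two unstable elements $z$ and $z+K$ of $S$.
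\end{defn}

Thus $p$ is resonant exactly when $p^t\nmid K$ and all the sets $S_e$ are $p^{t-1}$-balanced.

\begin{lem}\label{onelevel}
Let $S\subseteq\Z$ have a power of $p$ as a period, and let $T$ be a power of $p$ with $pT\nmid K$. Then $T$ is a period of $h_S$ if and only if $S$ is $T$-balanced.
\end{lem}
\begin{proof}
Let $Y$ and $X$ be the sets of stable and unstable elements. Then $h_Y$ has period $T$. If no two elements of $X$ are close, then
\begin{equation}\label{XY}
h_S(n)-h_Y(n)=\begin{cases}1,&\text{if $[n,n+k]$ meets both $X$ and $Y$},\\0,&\text{otherwise}.\end{cases}
\end{equation}
Note also that a window containing a point between $z$ and $z+K$ contains $z$ or $z+K$.

Let $S$ be $T$-balanced, so that \eqref{XY} holds. If a window meets both $X$ and $Y$, then so do all its translates by multiples of $T$. Hence $h_S$ has period $T$.

Conversely, let $h_S$ have period $T$. We claim that
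\begin{equation}\label{step}
x\in X\ \text{ and }\ S\cap(x,x+K)\ne\emptyset\quad\Longrightarrow\quad x+K\in X.
\end{equation}
Choose $x'\notin S$ with $x'\equiv x\pmod T$. Since $h_S(x')=h_S(x)\ge1$, the interval $(x',x'+K)$ also meets $S$. So $h_S(n+1)-h_S(n)=1_S(n+K)-1_S(n)$ for both $n=x$ and $n=x'$, and periodicity gives $1_S(x+K)-1=1_S(x'+K)$. Thus $x+K\in S$ and $x'+K\notin S$, which proves \eqref{step}. Its mirror image holds too.

Suppose that $x<y$ are close elements of $X$. By \eqref{step} and its mirror image, so are $y<x+K$ and $y-K<x$. Iterating gives $x+K\Z\subseteq S$, so every window meets $S$. The smallest period of $S$ exceeds $T$ because $X\ne\emptyset$. Lemma \ref{fourier} with $w=1_S$ now gives $pT\mid K$, a contradiction. Hence no two elements of $X$ are close, and \eqref{XY} holds.

Let $y\in S$ be close to $x\in X$. Then $y\in Y$, and by \eqref{step} or its mirror image every window containing $y$ meets $X$. By \eqref{XY} and periodicity, each $y'\in y+T\Z$ is close to an element of $X$. Applying \eqref{step} or its mirror image to that element, we find $z,z+K\in X$ with $z<y'<z+K$.
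\end{proof}

We now relate $v$ to the roots of $f$ in $\overline{\Q}_p$. Roots are counted with multiplicity unless they are called distinct. There is a constant $c$ such that $v(n)=c+\sum_\alpha\nu_p(n-\alpha)$, where $\alpha$ runs over the {\it integral} roots, those with $\nu_p(\alpha)\ge0$. For $s\in\N$ and $n\in\Z$, put
$$V_s(n):=c+\sum_\alpha\min(s,\nu_p(n-\alpha)),\qquad U_s(n):=\{z\in\overline{\Q}_p:\nu_p(z-n)>s\},$$
and let $\mu_s(n)$ be the number of roots in $U_s(n)$. The function $V_s$ has period $p^s$. The discs $U_s(m)$ and $U_s(n)$ coincide if $m\equiv n\pmod{p^{s+1}}$ and are disjoint otherwise.

\begin{lem}\label{roots}
{\rm (i).} We have $V_s(n)\le v_s(n)$, with equality if $\mu_s(m)=0$ for some $m\equiv n\pmod{p^s}$. If $v(n)>v_s(n)$, then $\mu_s(n)\ge1$.

{\rm (ii).} If $U_s(n)$ contains exactly one distinct root $\alpha$, then $\alpha\in n+p^{s+1}\Z_p$, and $v$ is unbounded on $n+p^{s+1}\Z$. If $\mu_s(n)=1$, then $v_{s+1}(n)=V_s(n)+1$.

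{\rm (iii).} We have $\nu_p(D)\ge2\sum\nu_p(\alpha-\beta)$, summed over the unordered pairs of distinct integral roots. If $\nu_p(D)\le2s$, then no $U_s(n)$ contains two distinct roots, and on each residue class modulo $p^s$ the function $v$ is constant or unbounded.
\end{lem}
\begin{proof}
(i). This holds because $V_s(m)\le v(m)$ for all $m$, with equality if $\mu_s(m)=0$.

(ii). The Galois group over $\Q_p$ preserves $U_s(n)$, so it fixes $\alpha$. This gives the first assertion. If $\mu_s(n)=1$, then $v(m)=V_s(n)+\nu_p(m-\alpha)-s$ for $m\in n+p^{s+1}\Z$, which gives the second.

(iii). Write $f_0=f_1f_2$ in $\Z_p[x]$, where $f_1$ is monic and its roots are the integral roots. Then $D=\pm{\rm disc}(f_1)\,{\rm disc}(f_2)\,{\rm Res}(f_1,f_2)^2$ if both factors are nonconstant. So $\nu_p(D)\ge\nu_p({\rm disc}(f_1))$, and the inequality is clear in the other cases. The remaining assertions follow from it together with (i) and (ii).
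\end{proof}

The next lemma says that several roots are needed to make $v_s$ larger than it is near a given root.

\begin{lem}\label{branch}
Let $v_s(y)>v_s(x)$ and $r:=\nu_p(x-y)$. Then $r<s$, and the following hold.

{\rm (i).} If $\mu_s(x)\ge1$, then $\mu_r(y)\ge2$.

{\rm (ii).} If $\mu_s(x)\ge2$ and $v_{s+1}(y)>v_s(y)$, then $\mu_r(y)\ge3$.
\end{lem}
\begin{proof}
Since $v_s$ has period $p^s$, we have $r<s$. As $V_r(x)=V_r(y)$,
\begin{equation}\label{Vineq}
V_s(x)\ge V_r(x)+(s-r)\mu_s(x),\qquad V_s(y)\le V_r(x)+(s-r)\mu_r(y).
\end{equation}
If (i) or (ii) fails, then $\mu_r(y)\le\mu_s(x)$, and so $V_s(y)\le V_s(x)\le v_s(x)<v_s(y)$. By Lemma \ref{roots}~(i), each of the $p$ disjoint discs $U_s(y+jp^s)\subseteq U_r(y)$, $0\le j<p$, contains a root. So $\mu_r(y)\ge p$, and (i) cannot fail. If (ii) fails, then $p=2$ and each of the two discs contains exactly one root. Lemma \ref{roots}~(ii) then gives $v_{s+1}(y)=v_{s+1}(y+2^s)$, whence $v_{s+1}(y)=v_s(y)$, a contradiction.
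\end{proof}

\begin{lem}\label{formula}
Formula \eqref{t1} holds. If $f$ has no multiple root, $p\nmid D$ and $p>d$, then \eqref{t2} holds.
\end{lem}
\begin{proof}
Choose an integer $n_\alpha$ congruent to $\theta_\alpha$ modulo $p^{t+E+1}$. Then $e_\alpha=u(n_\alpha)$, and we may replace $\theta_\alpha$ by $n_\alpha$ in \eqref{t1}. By Newton's interpolation formula, a polynomial of degree $d$ whose values at $0,1,\dots,d$ are multiples of $p^e$ has all its values at integers divisible by $p^e$. So the condition in \eqref{t1} says that $v_s(n_\alpha)\ge u(n_\alpha)$ for all $\alpha$.

By Lemma \ref{basic}~(ii), this holds for $s\ge t$, while for $t\ge1$ there is an $x$ with $u(x)>v_{t-1}(x)$. For any such $x$, Lemma \ref{roots}~(i) gives a root $\alpha\in U_{t-1}(x)$. Then $\nu_p(\theta_\alpha-\alpha)\ge\nu_p(x-\alpha)>t-1$, so $n_\alpha\equiv\theta_\alpha\equiv x\pmod{p^t}$. Hence the condition fails for every $s<t$. This proves \eqref{t1}.

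Under the hypotheses of \eqref{t2}, Lemma \ref{roots} shows that each disc $U_0(n)$ contains at most one root, and that such a root lies in $\Z_p$. Some $U_0(n)$ contains none, since $p>d$. Hence $v(n)=c+\max_\alpha\nu_p(n-\alpha)$, the maximum being over the roots in $\Z_p$, and $v_s=\min(v,c+s)$. Lemma \ref{basic}~(ii) gives $t=E-c$. Finally, the maximum over $n$ of $\min(\nu_p(n+i-\alpha),\nu_p(n-\beta))$ is $\nu_p(\alpha-\beta-i)$. So $E-c$ is the right side of \eqref{t2}.
\end{proof}

\section{\bf $p$-Adic analysis of $g_{k,f}$ and the local periods}

If $p^t\mid K$, then $u$ has period $K$, so $G=G_u$ is constant and $P_p=1$. For the rest of this section we assume that $p^t\nmid K$. In particular $t\ge1$ and $E\ge1$. Write
$$N:=p^t,\quad T:=p^{t-1},\quad\bar v:=v_{t-1},\quad U(n):=U_{t-1}(n),\quad\mu(n):=\mu_{t-1}(n).$$
We call $p$ {\it deficient} if $P_p\ne N$, that is, if $T$ is a period of $G$.

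Call an integer $x$ {\it critical} if $u(x)>\bar v(x)$, and let $C$ be the set of critical integers. It has period $N$, and it is nonempty by Lemma \ref{basic}~(ii). It contains no whole class modulo $T$, since each class has a point where $v=\bar v$. In particular, if $p=2$, critical integers that are congruent modulo $T$ are congruent modulo $N$. By Lemmas \ref{basic}~(ii) and \ref{roots}~(i),
\begin{equation}\label{crit}
x\in C\quad\Longrightarrow\quad v_t(x)>\bar v(x)\ \text{ and }\ \mu(x)\ge1.
\end{equation}

A {\it cluster} of $S_e$ is a maximal run of at least two successive elements of $S_e$, each close to the next. We have $u\ge e$ on every cluster. If a cluster is bounded above and $x<x'$ are its two largest elements, then $x'<x+K\le x'+k$, so $x+K\notin S_e$. Thus
\begin{equation}\label{end}
m^-(x)\ge e\quad\text{and}\quad\delta(x)<0.
\end{equation}

\begin{lem}\label{gap}
Let $p$ be deficient. Then $K<N$, and $K<T$ if $\max\bar v\ge E$. Moreover, $S_E$ has a finite cluster, $P_p>1$ and $t\ge2$.
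\end{lem}
\begin{proof}
By Lemma \ref{basic}, the function $w:=\min(v_t,E)$ has smallest period $N$ and maximum $E$, and $G_w=G$. Since $N\nmid K$, Lemma \ref{fourier} gives a window on which $v_t<E$. This window misses a class modulo $N$, so $K<N$. If $\max\bar v\ge E$, it misses a class modulo $T$, so $K<T$.

By the definition of $E$, the set $S_E$ has a cluster. On it $v_t\ge u\ge E$, so it can neither meet nor jump over a translate of this window by a multiple of $N$. It is therefore finite. By \eqref{end}, $G$ is not constant, so $1<P_p\le T$.
\end{proof}

The next lemma shows that different terms of \eqref{levels} cannot cancel at a scale fine enough to separate the roots.

\begin{lem}\label{separate}
If $\nu_p(D)\le2s$ and $p^s$ is a period of $G$, then $p^s$ is a period of every $h_{S_e}$.
\end{lem}
\begin{proof}
The difference $h_{S_e}(n+1)-h_{S_e}(n)$ is $1$ if $m^-(n)<e\le m^+(n)$, is $-1$ if $m^+(n)<e\le m^-(n)$, and is $0$ otherwise. Let $n$ run over a class modulo $p^s$, on which $\delta$ is constant. If $\delta=0$ there, the difference vanishes. If $\delta<0$, then $m^+(n)=v(n+K)\le E$ by \eqref{sign}. So $m^+$ is constant on the class by Lemma \ref{roots}~(iii), and so is $m^-=m^+-\delta$. The case $\delta>0$ is symmetric. Thus the difference has period $p^s$. Consequently $h_{S_e}(n+p^s)-h_{S_e}(n)$ is independent of $n$, and it is zero because $h_{S_e}$ is bounded.
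\end{proof}

\begin{lem}\label{count}
Let $B\subseteq C$ be nonempty with period $N$, and let $y$ be an integer with $\bar v(y)>\bar v(x)$ for all $x\in B$.

{\rm (i).} For some $r$ with $0\le r\le t-2$, the disc $U_r(y)$ contains at least two roots and meets no $U(x)$ with $x\in B+T\Z$.

{\rm (ii).} Suppose that $K<T$ and that each point of $y+T\Z$ lies between two elements of $B$ differing by at most $K$. Then $B$ contains at least $p+1$ classes modulo $N$.
\end{lem}
\begin{proof}
(i). Take $r:=\max_{x\in B}\nu_p(x-y)$. By \eqref{crit} and Lemma \ref{branch}, $r\le t-2$ and $\mu_r(y)\ge2$. If $x\in B$ and $z\in U(x+jT)$, then $\nu_p(z-x)\ge t-1$, so $\nu_p(z-y)=\nu_p(x-y)\le r$.

(ii). The elements of $B$ cut the circle $\mathbb R/N\Z$ into arcs. Since $K<T$, the $p$ points $y+jT$, $0\le j<p$, lie in $p$ different arcs. Their total length is at most $pK<N$, so there is another arc.
\end{proof}

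\begin{lem}\label{res}
Let $p$ be resonant. Then $p$ is deficient, $K<T$ and $d\ge p+3$. Moreover, there are integers $e$ and $y$ with $\bar v(y)\ge e$ such that $B:=\{x:\bar v(x)<e\le u(x)\}$ contains, for each $j\in\Z$, two integers $z_j$ and $z_j+K$ with
\begin{equation}\label{zj}
z_j<y+jT<z_j+K.
\end{equation}
\end{lem}
\begin{proof}
By Lemma \ref{onelevel} and \eqref{levels}, $p$ is deficient. The set $S_E$ has two close elements, and at least one of them is stable. So $\max\bar v\ge E$, and $K<T$ by Lemma \ref{gap}.

Take $x\in C$ and $e:=u(x)$. Then $x$ is an unstable element of $S_e$ that is close to some $y\in S_e$. Resonance gives $\bar v(y)\ge e$ and unstable elements $z_j,z_j+K$ of $S_e$ satisfying \eqref{zj}. They are close to $y+jT\in S_e$, so they belong to $B$. Lemma \ref{count} and \eqref{crit} now give $d\ge(p+1)+2$.
\end{proof}

\begin{lem}\label{drop}
Let $p$ be deficient. Then $p^3\mid D$. If $\nu_p(D)<2t-4$, then $p$ is resonant and $P_p=p^{t-1}$.
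\end{lem}
\begin{proof}
By Lemmas \ref{separate} and \ref{onelevel}, $p$ is resonant whenever $\nu_p(D)\le2(t-1)$.

Suppose that $\nu_p(D)\le2$. Since $t\ge2$, the prime $p$ is resonant. Lemmas \ref{res} and \ref{count} give $p+1$ roots in different discs $U(x)$, and a further root in a disc $U_r(y)$ disjoint from these. The first $p+1$ roots lie in $\Z_p$ by Lemma \ref{roots}, so two of them satisfy $\nu_p(\alpha-\beta)\ge1$. Discard one of these two. The remaining $p+1$ distinct roots lie in the $p$ discs $U_0(n)$, so another pair has $\nu_p(\alpha'-\beta')>0$. Lemma \ref{roots}~(iii) gives $\nu_p(D)>2$, a contradiction. Hence $p^3\mid D$.

Now let $\nu_p(D)<2t-4$. Then $p$ is resonant, and we take $e$, $y$ and $z_j$ from Lemma \ref{res}. By \eqref{crit} and Lemma \ref{roots}, each $z_j$ is congruent modulo $N$ to a root $\alpha\in\Z_p$, and every root $\beta\ne\alpha$ has $\nu_p(\alpha-\beta)<t-2$. So on $z_j+p^{t-2}\Z$ the function $v(n)$ is a constant plus a positive multiple of $\nu_p(n-\alpha)$. Therefore
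\begin{equation}\label{strict}
v_{t-2}(z_j)<\bar v(z_j)\qquad(j\in\Z).
\end{equation}

The integers $z_j-jT$ lie in $[y-k,y-1]$. They are not all equal, because $C$ contains no class modulo $T$. Choose $i$ and $j$ with $z_i-iT\ne z_j-jT$ and $e':=\bar v(z_i)\ge\bar v(z_j)$. Then $x:=z_i+(j-i)T$ is close to $z_j$. Both lie in $S_{e'}$, since $v(x)\ge\bar v(z_i)=e'$ and $v(z_j)\ge e>e'$. By \eqref{strict}, both are unstable with respect to $p^{t-2}$. So $S_{e'}$ is not $p^{t-2}$-balanced. As $K<T$, we have $p^{t-1}\nmid K$, and Lemmas \ref{onelevel} and \ref{separate} show that $p^{t-2}$ is not a period of $G$. Thus $P_p=p^{t-1}$.
\end{proof}

It remains to rule out deficient primes in small degree, with no assumption on $D$. Different terms of \eqref{levels} may now cancel, but the following lemma shows that this requires many roots.

\begin{lem}\label{five}
Let $p$ be deficient and $r:=\nu_p(K)$. Suppose that $\delta(x)<0$ and $m^-(x)>\bar v(x)$. Then $x$ and $x+K$ are critical, and
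$$\bar v(x+K)<\bar v(x),\qquad r\le t-2,\qquad\mu(x+K)\ge2,\qquad\mu_r(x)\ge3.$$
\end{lem}
\begin{proof}
Since $u(x)\ge m^-(x)$, the integer $x$ is critical. For $n\equiv x\pmod T$ we have $\delta(n)=\delta(x)<0$, so \eqref{delta} and \eqref{sign} give
$$u(n+K)=v(n+K)=m^-(n)+\delta(x).$$
Taking first an $n$ with $v(n)=\bar v(x)$ and then $n=x$, we get
$$\bar v(x+K)\le\bar v(x)+\delta(x)<u(x+K).$$
So $x+K$ is critical and $\bar v(x+K)<\bar v(x)$. Since $v\le E$ on $x+K+T\Z$, Lemma \ref{roots}~(ii) excludes $\mu(x+K)=1$. Hence $\mu(x+K)\ge2$. By \eqref{crit}, Lemma \ref{branch}~(ii) applies with $s=t-1$ and with $(x+K,x)$ in place of $(x,y)$. It gives the other two inequalities.
\end{proof}

\begin{lem}\label{six}
If $p$ is deficient, then $d\ge6$.
\end{lem}
\begin{proof}
Suppose that $d\le5$. There are two cases.

{\bf Case 1.} $\max\bar v<E$. Take a finite cluster of $S_E$, as in Lemma \ref{gap}. Let $x$ be its second largest element and $x'$ its second smallest. By \eqref{end}, Lemma \ref{five} applies to $x$, and its mirror image applies to $x'$. Put $r:=\nu_p(K)$, so that $r\le t-2$.

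The discs $U_r(x)$ and $U_r(x')$ contain at least three roots each, so they coincide. The discs $U(x+K)$ and $U(x'-K)$ lie outside this disc and contain at least two roots each. So they coincide too, and $\mu_r(x)=3$. Hence
$$p^{r+1}\mid x'-x\qquad\text{and}\qquad x'-x\equiv2K\pmod N.$$
This forces $p=2$ and $\nu_2(x'-x)=r+1<t$. The critical integers $x$ and $x'$ are then incongruent modulo $N$, hence also modulo $T$. So $r+1\le t-2$.

The discs $U_{r+1}(x)$ and $U_{r+1}(x')$ are disjoint subsets of $U_r(x)$. By symmetry we may assume that $\mu_{r+1}(x)\le1$. Since $U_{r+1}(x)$ contains both $U(x)$ and $U(x+T)$, Lemma \ref{roots}~(i) gives $\bar v(x)=V_{t-1}(x)$. Using $t-1-r\ge2$ and \eqref{Vineq}, we obtain
$$\bar v(x)\le V_r(x)+3+(t-2-r)\le V_r(x)+2(t-1-r)\le V_{t-1}(x+K)\le\bar v(x+K).$$
This contradicts Lemma \ref{five}.

{\bf Case 2.} $\bar v(y_0)\ge E$ for some $y_0$. Then $K<T$ by Lemma \ref{gap}. Lemma \ref{count}~(i), applied to $C$ and $y_0$, gives
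\begin{equation}\label{three}
\sum_{x\in C,\ 0\le x<N}\mu(x)\le d-2\le3.
\end{equation}
Put $\ell:=1+\max_{x\in C}\bar v(x)$, so that $\ell\le E$. We proceed in four steps.

{\it Step 1. Some $y$ with $\bar v(y)\ge\ell$ is close to a critical integer.} A critical integer with $\bar v=\ell-1$ belongs to a cluster $\Gamma$ of $S_\ell$, and every element of $\Gamma$ with $\bar v<\ell$ is critical. Suppose that $\bar v<\ell$ throughout $\Gamma$. Then $\Gamma$ misses $y_0+T\Z\subseteq S_\ell$, so it is bounded above. Let $x<x'$ be its two largest elements. By \eqref{end} and Lemma \ref{five}, $x+K$ is critical and $\mu(x+K)\ge2$. Since $x<x'<x+K<x+N$, this contradicts \eqref{three}. Hence $\Gamma$ has two successive elements, one with $\bar v<\ell$ and one with $\bar v\ge\ell$. Let $y$ be the latter.

{\it Step 2. Every window that meets $y+T\Z$ meets $C$.} Put $w:=\max(u,\bar v)$. This function exceeds $\bar v$ exactly on $C$, and $G_w=G$ by Lemma \ref{basic}. So $H:=G_w-G_{\bar v}$ has period $T$. Let the window $W=[n,n+k]$ meet $y+T\Z$. If $W$ misses $C$, then $H(n)=0$. If $x\in W\cap C$ and $e:=\bar v(x)+1$, then $W\cap\{\bar v\ge e\}$ is nonempty and is a proper subset of $W\cap\{w\ge e\}$. So $H(n)>0$ by \eqref{levels}. Thus, for a window $W$ containing $y$, either all the windows $W+jT$ meet $C$ or none does.

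By Step 1, some window containing $y$ meets $C$. If another one did not, there would be windows $W$ and $W'=W\pm1$, both containing $y$, such that $W$ meets $C$ and $W'$ does not. The single point $z$ of $W\setminus W'$ would then satisfy $z+T\Z\subseteq C$, which is impossible.

{\it Step 3. We have $p=2$ and $C=\{x-K,x,x+K\}+N\Z$ for some $x$, and $\bar v$ is constant on $C$.} By Step 2, the two successive elements of $C$ that enclose a point of $y+T\Z$ differ by at most $K$. Lemma \ref{count}~(ii) and \eqref{three} show that $p=2$, that $C$ consists of three classes modulo $N$, and that $\mu=1$ on $C$. Of the three arcs into which $C$ cuts $\mathbb R/N\Z$, the two containing $y$ and $y+T$ have a common endpoint $x$. So both $(x-K,x)$ and $(x,x+K)$ meet $y+T\Z$. In particular,
\begin{equation}\label{Mbig}
M(n)\ge\ell>\bar v(x)\qquad\text{for all }n\equiv x\pmod T.
\end{equation}
Hence $m^-(x)>\bar v(x)$, while the minimum of $m^-$ on $x+T\Z$ is $\bar v(x)$.

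If $\delta(x)<0$, Lemma \ref{five} gives a critical integer with $\mu\ge2$. If $\delta(x)>0$, then $v\le E$ on $x+T\Z$ by \eqref{sign}, contrary to Lemma \ref{roots}~(ii). So $\delta(x)=0$, and $m^+=m^-$ on $x+T\Z$. Taking minima over this class and using \eqref{Mbig}, we get $\bar v(x+K)=\bar v(x)$. Also $u(x+K)\ge m^+(x)>\bar v(x)$, so $x+K\in C$. The mirror image of this argument applies to $x-K$. Finally, $x-K$, $x$ and $x+K$ are incongruent modulo $N$, because $2K<N$.

{\it Step 4. A parity contradiction.} Each of the three classes of $C$ modulo $N$ is the class of a simple root in $\Z_2$. Lemma \ref{count}~(i), applied to $C$ and $y$, gives two more roots in a disc $U_r(y)$. These are all the roots of $f$. For $z\in C$, each of the last two roots $\beta$ satisfies $\nu_2(z-\beta)=\nu_2(z-y)\le r\le t-2$. Moreover $U(z+T)$ contains no root, so $\bar v(z)=V_{t-1}(z)$. Therefore
\begin{align*}
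\bar v(x)&=c+(t-1)+\nu_2(K)+\nu_2(K)+2\nu_2(x-y),\\
\bar v(x+K)&=c+(t-1)+\nu_2(K)+\nu_2(2K)+2\nu_2(x+K-y).
\end{align*}
The difference of these numbers is odd, which contradicts Step 3.
\end{proof}

\section{\bf Proof of Theorem \ref{main} and examples}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{basic}, $P_{k,f}=\prod_pP_p$ with $P_p\mid p^{t_p}$. We saw at the start of Section 4 that $P_p=1$ if $p\nmid A_k$. If $p\mid A_k$, then either $P_p=p^{t_p}$, or $p$ is deficient and $P_p>1$ by Lemma \ref{gap}. So $P_{k,f}$ divides $A_k$ and has the same prime factors.

By Lemmas \ref{gap}, \ref{drop} and \ref{six}, a deficient prime satisfies $k+1<p^{t_p}$, $p^3\mid D$ and $d\ge6$. This proves (i). By Lemma \ref{res}, a resonant prime is deficient and satisfies $d\ge p+3$.

Let $p\mid A_k$ and suppose that \eqref{exc} fails. If $p$ is not deficient, then it is not resonant and $P_p=p^{t_p}$. If $p$ is deficient, then only the last inequality of \eqref{exc} can fail, so $\nu_p(D)<2t_p-4$. By Lemma \ref{drop}, $p$ is resonant and $P_p=p^{t_p-1}$. This proves (iii).

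Finally, $\lfloor2+\nu_p(D)/2\rfloor\le\nu_p(D)$ when $\nu_p(D)\ge3$. So \eqref{exc} implies $k+1<p^{t_p}\le D$, and (ii) follows from (iii).
\end{proof}

\begin{exm}
Let $f$ have leading coefficient $a$ and roots $\alpha_1,\dots,\alpha_d$, and put
$$R(y):=a^{2d}\,y\prod_{i\ne j}(y-\alpha_i+\alpha_j)=\pm y^{1-d}\,{\rm Res}_x(f(x),f(x+y))\in\Z[y].$$
Let $p>d$, $p\nmid a$, and suppose that $R$ has no multiple root modulo $p$. For an integer $y$, at most one of the linear factors of $R(y)$ has positive valuation. If that factor is $y-\alpha_i+\alpha_j$, then the Galois group over $\Q_p$ fixes $\alpha_i$ and $\alpha_j$. So \eqref{t2} gives
\begin{equation}\label{R}
t_p=\begin{cases}\nu_p(\lcm_{1\le i\le k}\{R(i)\}),&\text{if $f$ has a root modulo $p$},\\0,&\text{otherwise}.\end{cases}
\end{equation}
For a quadratic of discriminant $\Delta$ we have $R(i)=a^2i(a^2i^2-\Delta)$. This accounts for the number $B_k=\lcm_{1\le i\le k}\{i(a^2i^2-\Delta)\}$ in \cite{HQ2}.

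For $f(x)=x^3-x-1$ we have $R(y)=y(y^2(y^2-3)^2+23)$, and \eqref{R} applies to all $p\ne2,3,23$. There is no root modulo $2$ or $3$, so $t_2=t_3=0$. For $p=23$ we have $v(n)=1$ if $n\equiv10\pmod{23}$. Otherwise $v(n)=\nu_{23}(n-\alpha)$, where $\alpha\in\Z_{23}$ is the root congruent to $3$. So $t_{23}=0$ for $k\le6$, and $t_{23}=\max(1,\lfloor\log_{23}k\rfloor)$ for $k\ge7$. Theorem \ref{main}~(i) now gives $P_{k,f}$ for every $k$. For $k=1,2,3,4$ the values are $1$, $1$, $347$ and $101\cdot347$.
\end{exm}

\begin{exm}\label{sextic}
Let $f(x)=(x^2+3)(x^2-25)(x^2-32)$, $k=4$ and $p=2$. Then $v(n)=5,5,2,4$ for $n\equiv0,\pm1,\pm2,4\pmod8$, respectively. Also $v(n)\ge6$ for $n\equiv\pm3\pmod8$, with equality for $n\equiv\pm3\pmod{16}$. This gives the following table.
$$\begin{array}{c|cccccccc}
n\bmod8&0&1&2&3&4&5&6&7\\\hline
u(n)&5&5&2&6&4&6&2&5\\
G(n)&16&17&14&17&16&17&14&17
\end{array}$$
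So $\nu_2(A_4)=3$ and $\nu_2(P_{4,f})=2$. The prime $2$ is not resonant, since $3$ and $5$ are both unstable solutions modulo $2^6$. Thus \eqref{P} can fail in the range \eqref{exc} already for $d=6$.
\end{exm}

\section{\bf Proofs of Theorems \ref{HYthm} and \ref{sharp}}

\begin{proof}[Proof of Theorem \ref{HYthm}]
Both $P_{k,f}$ and $\pi_{k+1}$ divide $Q_{k+1}$. Conversely, fix $p$, and let $p^s$ be a common period of $G$ and of $c_K(n):=\min(v(n),v(n+K))$. If $\delta(n)\ge0$, then $m^-(n)\le c_K(n)$. If $\delta(n)<0$, then $c_K(n)=m^+(n)$ by \eqref{sign}. In both cases
$$\max_{1\le i\le K}\min(v(n),v(n+i))=\max(m^-(n),c_K(n))=c_K(n)+\max(0,-\delta(n)).$$
In the same way,
$$\max_{1\le i\le K}\min(v(n+K),v(n+K-i))=c_K(n)+\max(0,\delta(n)).$$
The right sides have period $p^s$. Hence so does the function $u$ formed with $k+1$ in place of $k$. By Lemma \ref{basic}~(i) for $k+1$, we get $s\ge\nu_p(Q_{k+1})$.
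\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
(i). Let $k\ge D$ be admissible with $P_{k,f}\ne A_k$. By Theorem \ref{main}, some $p\mid D$ is resonant. Since $p^t>K>D$, we have $\nu_p(D)\le t-1$. Take the $z_j$ of Lemma \ref{res}. By \eqref{crit} and Lemma \ref{roots}, there are roots $\alpha_j,\beta_j\in\Z_p$ congruent to $z_j$ and $z_j+K$ modulo $p^t$. Thus
\begin{equation}\label{diff}
\beta_j-\alpha_j\equiv K\pmod{p^t},\qquad0<K<p^t.
\end{equation}
So $K$ is a partial sum of the $p$-adic expansion of a difference of two roots. Different positive partial sums of one expansion have different numbers of digits. Hence at most $d^2\sum_{p\mid D}(1+\log_p(X+1))$ such $k$ satisfy $k\le X$.

By \eqref{zj} and $K<T$, we have $0<z_1-z_0<N$, so $\alpha_0\ne\alpha_1$. If the differences of the roots are all different, then $(\beta_0-\alpha_0)-(\beta_1-\alpha_1)$ is nonzero, and by \eqref{diff} it is divisible by $p^t$. There are only finitely many such numbers for each $p\mid D$. So $p^t$ is bounded in terms of $f$, and hence so is $k$.

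(ii). Take $p=2$ and
$$f(x):=x(17x-64)(17x-9)(17x+9)(17x-27)(17x+27)(2x+1)^{d-6}.$$
No two distinct roots differ by an integer, so every $k$ is admissible. The numbers $\pm9,\pm27$ represent the four odd classes modulo $8$. Hence, for odd $n$,
$$v(n)=4+\max_{a\in\{\pm9,\pm27\}}\nu_2(17n-a).$$
For even $n$ we have $v(n)=\nu_2(n)+\nu_2(17n-64)$, and if one of these terms exceeds $6$ then the other equals $6$. So for $e\ge13$, the set $S_e$ consists of the $n$ with
\begin{equation}\label{Se}
17n\equiv\pm9,\pm27\pmod{2^{e-4}}\qquad\text{or}\qquad17n\equiv0,64\pmod{2^{e-6}}.
\end{equation}

Let $\tau\ge17$ with $\tau\equiv1\pmod8$. Write $N:=2^\tau=17\lambda+2$ and take $k:=\lambda-3$. For $e\le\tau+3$, the set $S_e$ has period $N/2$. By \eqref{Se}, $S_{\tau+4}$ consists of the odd classes
$$4\lambda+1,\quad5\lambda-1,\quad12\lambda+3,\quad13\lambda+1\pmod N,$$
which are unstable with respect to $N/2$, and the even classes $0$ and $2\lambda+4$ modulo $N/4$, which are stable. Its even elements in $[0,N]$ differ by at most $6$ from $\lambda$ times
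$$0,\quad2,\quad4.25,\quad6.25,\quad8.5,\quad10.5,\quad12.75,\quad14.75,\quad17.$$
As $\lambda\ge7710$, there are just four close pairs in $S_{\tau+4}$ up to translation by multiples of $N$. They are the successive terms in
$$4\lambda+1<N/4<5\lambda-1\qquad\text{and}\qquad12\lambda+3<3N/4<13\lambda+1.$$
In each triple the outer terms differ by $\lambda-2=K$. So $S_{\tau+4}$ is $N/2$-balanced.

Since $v=\tau+4$ on $N/4+(N/2)\Z$, no $S_e$ with $e>\tau+4$ has a close pair. Therefore $u\le\min(v,\tau+4)\le v_\tau$, while $u(4\lambda+1)=\tau+4>v_{\tau-1}(4\lambda+1)$. By Lemma \ref{basic}~(ii), $t_2=\tau$. All the $S_e$ are $N/2$-balanced and $N\nmid K$, so $2$ is resonant. By Lemma \ref{res}, $P_{k,f}\ne A_k$ for all $k=(2^{8j+1}-53)/17$ with $j\ge2$.

(iii). Put $N:=p^t$, $k:=\lfloor N/2\rfloor$ and $K:=k+1$. Then $p\nmid K$, $2K-N\in\{1,2\}$ and $3K\le2N$. Let $w_0(n)$ be $0$ if $p^s\mid n$ and $1$ otherwise. Let $\chi$ be the indicator function of $\{-K,0,K\}+N\Z$, and put $w:=w_0+\chi$. Then $w\le2$, with equality exactly on $\pm K+N\Z$. Define
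$$F(x):=\sum_{a=0}^{N-1}p^{w(a)}\binom{x-a-1}{N-1}^3,\qquad f(x):=((N-1)!)^3\,(F(x)+p^3b)\in\Z[x],$$
where $b\in\Z$. Modulo $p$, the integer $\binom{n-a-1}{N-1}$ has period $N$ in $n$, and by Lucas's theorem it is $1$ if $n\equiv a\pmod N$ and $0$ otherwise. So $v-w$ is constant. A common root of $f(x)$ and $f(x+i)$ is a root of the nonzero polynomial $F(x+i)-F(x)$, which does not depend on $b$. Hence we can choose $b$ so that $k$ is admissible.

Since $N-K$ and $K$ are close, $u$ attains its maximum exactly on $\pm K+N\Z$. This set has smallest period $N$, because its gaps are alternately at most $2$ and at least $N-2>2$. So $\nu_p(A_k)=t_p=t$.

We claim that $\sum_W\chi=\max_Ww$ for every window $W$. If $W$ contains no multiple of $N$, we may assume that $W\subseteq[1,N-1]$. Then $W$ contains $N-K$ and $K$, and both sides equal $2$. Otherwise we may assume that $0\in W\subseteq[-k,k]$. Since $2(N-K)\ge K$, the window contains at most one of $\pm(N-K)$. Both sides equal $2$ if it contains one, and $1$ if it contains neither.

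It follows that $G(n)-\sum_{i=0}^kw_0(n+i)$ is constant. So $G$ has period $p^s$, and $\delta(n)=w_0(n+K)-w_0(n)$ equals $1$ exactly when $p^s\mid n$. Therefore $P_p=p^s$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BKS} P. Bateman, J. Kalb and A. Stenger, A limit involving least common multiples, Amer. Math. Monthly 109 (2002), 393--394.
\bibitem{Ch} P.L. Chebyshev, M\'emoire sur les nombres premiers, J. Math. Pures Appl. 17 (1852), 366--390.
\bibitem{Ci} J. Cilleruelo, The least common multiple of a quadratic sequence, Compos. Math. 147 (2011), 1129--1150.
\bibitem{Du} A. Dubickas, On the least common multiple of several consecutive values of a polynomial, Algebra i Analiz 34 (2022), no. 2, 231--239.
\bibitem{F} B. Farhi, Nontrivial lower bounds for the least common multiple of some finite sequences of integers, J. Number Theory 125 (2007), 393--411.
\bibitem{FK} B. Farhi and D. Kane, New results on the least common multiple of consecutive integers, Proc. Amer. Math. Soc. 137 (2009), 1933--1939.
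\bibitem{HQ1} S. Hong and G. Qian, The least common multiple of consecutive arithmetic progression terms, Proc. Edinburgh Math. Soc. 54 (2011), 431--441.
\bibitem{HQ2} S. Hong and G. Qian, The least common multiple of consecutive quadratic progression terms, arXiv:1208.5119.
\bibitem{HY} S. Hong and Y. Yang, On the periodicity of an arithmetical function, C.R. Acad. Sci. Paris, Ser. I 346 (2008), 717--721.
\bibitem{HuY} W.-J. Huang and Q.-H. Yang, On least periods of a class of arithmetic functions, arXiv:2611.15379.
\bibitem{JJ} Q.-Z. Ji and C.-G. Ji, On the periodicity of some Farhi arithmetical functions, Proc. Amer. Math. Soc. 138 (2010), 3025--3035.
\bibitem{LH} Z. Lin and S. Hong, The least common multiple of consecutive terms in a cubic progression, AIMS Math. 5 (2020), 1757--1778.
\bibitem{QTH} G. Qian, Q. Tan and S. Hong, The least common multiple of consecutive terms in a quadratic progression, Bull. Aust. Math. Soc. 86 (2012), 389--404.
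\end{thebibliography}
\end{document}
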